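# Breaking the $n^k$ barrier for maximum agreement and compatible supertrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoang and Sung compute a maximum agreement or compatible supertree of $k$ bounded-degree trees on $n$ labels in $O(n^k)$ time for fixed $k$. We lower the exponent for every $k\ge3$, for both problems, rooted or unrooted. For rooted compatible supertrees, and hence for agreement supertrees of rooted binary trees, we also give a deterministic algorithm with an explicit exponent. For three trees this exponent is $2.625$.

## 1. Introduction

Let $T_1,\dots,T_k$ be phylogenetic trees of degree at most $D$, all rooted or all unrooted. Let $L_i$ be the label set of $T_i$, and put $n=|\bigcup_i L_i|$. A tree $Y$ on $X\subseteq\bigcup_i L_i$ is

- an *agreement supertree* if $Y|L_i=T_i|X$ for all $i$;
- a *compatible supertree* if each $T_i|X$ arises from $Y|L_i$ by contracting edges.

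The problems MASP and MCSP, respectively, ask for such a tree with $|X|$ maximum. They coincide for binary input trees.

### Previous results

The problems were introduced in [2, 3], where the case $k=2$ is reduced to the corresponding subtree problems. For $k\ge3$ the known bounds are as follows.

| Problem | Time | Source |
|---|---|---|
| Rooted binary | $n^{O(k^2)}$ | Jansson et al. [2] |
| Rooted binary | $O(8^kn^k)$ | Guillemot and Berry [4] |
| Rooted binary | $O(6^kn^k)$ | Hoang and Sung [1] |
| Rooted MASP | $O((kD)^{kD+3}(2n)^k)$ | [1] |
| Unrooted MASP | $O((kD)^{kD+3}(4n)^k)$ | [1] |
| MCSP | $O(4^{kD}n^k)$ | [1] |
| MCSP | $O(2^{kD}k^5n^{k+6}\log k)$ | van Iersel and Mnich [5] |

Faster algorithms for MASP exist when few labels must be deleted [4, 6] or when all label sets are equal [7]. To my knowledge, no exponent below $k$ was known for the general problems for any $k\ge3$, even for rooted binary trees.

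### New results

Throughout, $k\ge3$ and $D$ are fixed. Implied constants may depend on them, and $\tilde O$ hides powers of $\log n$.

**Theorem 1.** For every $k\ge3$ there is $\varepsilon_k>0$, independent of $D$, such that rooted MASP, unrooted MASP, rooted MCSP and unrooted MCSP have bounded-error randomized algorithms running in $O(n^{k-\varepsilon_k})$ time.

The constant $\varepsilon_k$ is very small. For rooted compatibility we save much more.

**Theorem 2.** Rooted MCSP, and hence MASP for rooted binary trees, can be solved deterministically in $\tilde O(n^{k-\delta_k})$ time, where
$$\delta_k=\min\Big\{\frac{s+1}{2s(r+1)}:\ r,s\in\mathbb Z,\ 1\le r\le s,\ 2^{r-1}+2^{s-1}\le k\Big\}\ \ge\ \frac1{2\log_2k}.$$
In particular, $\delta_3=3/8$ and $\delta_4=\delta_5=1/4$.

Theorem 2 needs only standard range searching. Theorem 1 uses the following result.

**Fact H.** For every $k\ge3$ there is $\eta\in(0,1]$ such that one can detect a $k$-clique in a $(k-1)$-uniform hypergraph on $s$ vertices in $O(s^{k-\eta})$ time. A $k$-clique is a set of $k$ vertices all of whose $(k-1)$-subsets are edges.

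A bounded-error algorithm suffices here. For $k=3$, Fact H is triangle detection by fast matrix multiplication [11]. For $k\ge4$ it is the recent refutation of the hyperclique hypothesis by Fischer [8]; see also [9] and, for 3-uniform hypergraphs, [10].

The same preprints gave the first exponential speedup for Max-3-SAT. Section 6 shows that Theorem 1 implies such a speedup, which explains the need for a tool of this strength.

## 2. Preliminaries

### Private labels

We may assume that **every label occurs in at least two trees** (compare [2, 3]). Suppose that $\ell$ occurs only in $T_i$, and that $Y$ is a supertree on $X\not\ni\ell$. The tree $T_i|(X\cup\{\ell\})$ arises from $T_i|X$ by attaching $\ell$ at a node, inside an edge, or above the root. Attach $\ell$ at a corresponding place of $Y|L_i$, and thus of $Y$. This does not affect the other restrictions. So we delete all private labels and reinsert them at the end, in $O(n^2)$ time.

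### The dynamic program

We use a variant of the recurrences in [1].

A *block* of a rooted tree is the empty tree, a leaf, or a node together with at least two of its complete child subtrees. A block of an unrooted tree is a block of one of its rootings, at an internal node or in the middle of an edge. A nonempty block is *located* at its root; if that is the middle of an edge, it is located at a fixed endpoint of the edge. Each node is the location of $O(1)$ blocks.

Any set of child subtrees of a block's root *forms* a block: the empty tree, the single subtree, or the subtrees joined at the root. A *step* replaces a nonempty block by the empty tree or by the block formed by a proper subset of its child subtrees. A step loses labels. If its result is nonempty, it moves the location by at most one edge. Write $B'\le B$ if $B'$ is reachable from $B$ by zero or more steps. Then $B'$ is a restriction of $B$. We tabulate $\le$ in $O(n^2)$ time.

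A *division* of a block $B$ is a list $(B^1,\dots,B^d)$ of one of two kinds:

- one part is $B$ and the others are empty;
- the parts are formed by disjoint sets of child subtrees of $B$. For MASP, each set must have at most one member.

A *state* is a tuple $A=(A_1,\dots,A_k)$, where $A_i$ is a block of $T_i$. Order and division of states are defined coordinatewise. We write $A_{-i}$ for $A$ without coordinate $i$, and $(A_{-i},B)$ for $A$ with that coordinate replaced by $B$.

Let $S(A)$ be the set of labels $\ell$ that occur in $A_i$ whenever $\ell\in L_i$. A *solution* of $A$ is a rooted agreement (respectively compatible) supertree of $A_1,\dots,A_k$ on a subset of $S(A)$. Let $f(A)$ be the maximum size of a solution. For MCSP, solutions may be taken binary.

Call $A$ *critical* if $f(A')<f(A)$ for all $A'<A$. Call it *atomic* if, for some label $\ell$, each $A_i$ is the leaf $\ell$ when $\ell\in L_i$ and is empty otherwise.

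**Lemma 3.**

(a) The function $f$ is monotone.

(b) If $(A^1,\dots,A^d)$ is a division of $A$, then $f(A)\ge\sum_a f(A^a)$.

(c) Let $A$ be critical, with a nonempty optimal solution $Y$. If $Y$ is a leaf, then $A$ is atomic. Otherwise, let $Y_1,\dots,Y_d$ be the child subtrees of its root. Then $A$ has a division in which each $Y_a$ is a solution of $A^a$.

*Proof.* (a) A solution of $A'\le A$ is a solution of $A$.

(b) Optimal solutions $Y_a$ of the parts have disjoint label sets $X_a$. Join them under a new root to obtain $Y$ on $X$. If at most one $X_a$ meets $L_i$, the condition for $i$ is inherited. Otherwise $Y|L_i$ is the join of the trees $Y_a|L_i$. Also $A_i|X$ is the join of the trees $A_i^a|X_a$, except that for MCSP some of the new edges may be contracted. So $Y$ is a solution.

(c) Let $X$ be the label set of $Y$. By criticality, no block below $A_i$ other than $A_i$ contains $X\cap L_i$. This settles the case $|X|=1$, and shows that $A_i$ is empty if $X$ misses $L_i$.

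If exactly one $Y_a$ meets $L_i$, give it all of $A_i$. If several do, each child subtree of $A_i$ meets $X$ in a nonempty proper cluster of $Y|L_i$. This cluster lies in a single $Y_a$, and we give the subtree to part $a$. For MASP we have $Y|L_i=A_i|X$, so each part receives at most one subtree. ∎

We obtain **the recurrence**: $f(A)$ is the largest of

- $0$, and $1$ if $A$ is atomic;
- $f(A')$, where $A'$ arises from $A$ by a step in one coordinate;
- $\sum_a f(A^a)$, over divisions into at least two states, none entirely empty.

It has $O(1)$ terms, all involving strictly smaller states.

A *derivation* of $A$ is the tree obtained by repeatedly expanding a maximizing term and discarding states of value zero. Incomparable nodes have disjoint label sets in each coordinate. So each block is shrunk at most once, and a derivation has $O(n)$ nodes. It yields an optimal solution by Lemma 3(b).

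Fix a rooting $T_1^*$ of $T_1$, with $T_1^*=T_1$ for rooted input. Then
$$\mathrm{OPT}=\max\{f(A):A_1=T_1^*\}.\tag{1}$$
For rooted input this follows from monotonicity. For unrooted input, unrooting a solution gives a supertree. Conversely, let $Y$ be a supertree on $X$. The rooting $T_1^*$ induces a rooting of $T_1|X$, which lifts to $Y|L_1$ and then to $Y$. This induces rootings of every $Y|L_i$ and $T_i|X$, and the latter lift to rootings of the $T_i$.

### Partitioning trees

The next lemma is standard. A *component* means a connected component of unmarked nodes.

**Lemma 4.** Given a bounded-degree rooted tree with $s$ nodes, a node set $E$ and an integer $M\ge1$, we can mark $O(s/M+|E|)$ nodes, including $E$, in linear time, so that every component has at most $M$ nodes and at most one marked child.

*Proof.* Working upwards, mark a node whenever the component it tops has more than $M$ nodes. Then mark $E$ and close the marks under lowest common ancestors, which at most doubles their number. Two marked children of one component would have their lowest common ancestor inside it, which is impossible. ∎

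A component thus has at most two marked neighbours. The part of the tree starting at such a neighbour and leading away from the component, rooted at that neighbour, is a *hole*. A block located in the component either contains a given hole as a complete subtree or is disjoint from it. For rooted input it can contain only the lower hole. Every label of the block lies in the component or in a hole.

## 3. Maximizing slowly varying sums

**Lemma 5.** Given a $k$-partite $(k-1)$-uniform hypergraph with parts of size $O(M)$, we can find all tuples $x_{-1}$ that extend to a clique $x$ in $\tilde O(M^{k-\eta/k})$ time.

*Proof.* We follow Vassilevska Williams and Williams [12]. Cut each part into pieces of size at most $\lceil M^{1/k}\rceil$. In each of the $O(M^{k-1})$ products of pieces, repeatedly find a clique $x$, report $x_{-1}$, and delete this edge globally. A clique is found by halving, with $O(\log M)$ calls to Fact H. There are $O(M^{k-1})$ successful and unsuccessful searches, each costing $\tilde O(M^{1-\eta/k})$. ∎

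The next lemma extends the pivoting idea of Bringmann, Grandoni, Saha and Vassilevska Williams [13] from matrices to $k$ dimensions.

**Lemma 6.** Let each of $V_1,\dots,V_k$ be partitioned into $O(M/\Delta)$ groups of size $O(\Delta)$, where $M\ge\Delta^{2^{k+1}k/\eta}$. Call a product of groups a *tile*. Let $g:\prod_iV_i\to\mathbb Z$ be a sum of $O(1)$ functions, each ignoring some coordinate and evaluable in $\tilde O(1)$ time. Suppose that $g$ varies by at most $W=O(\Delta)$ on every tile.

Then $\max_{x_1}g(x)$ can be computed for all $x_{-1}$ in expected time $\tilde O(M^k\Delta^{-2^{-k}})$.

*Proof.* Choose a representative point in each tile. Let $h(x_{-1})$ be the largest value of $g$ at a representative of a tile meeting the line $V_1\times\{x_{-1}\}$. It suffices to maximize $\Phi=g-h$ on each line.

Note that $h$ is constant on tiles and $\Phi\le0$ at representatives. Call a tile *live* if $\Phi\ge-2W$ at its representative. The maximum on each line is at least $-W$, so it is attained in a live tile. On live tiles, $|\Phi|\le3W$.

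*Using one pivot.* Fix a tile $P$ with representative $p$. For $I\subseteq[k]$, let $x^I$ be $x$ with the coordinates in $I$ replaced by those of $p$. Every summand of $\Phi$ ignores a coordinate, so its alternating sum over all $I$ vanishes. Hence
$$\Phi(x)=\sum_{I\ne\emptyset}(-1)^{|I|+1}\Phi(x^I).\tag{2}$$
For each integer vector $(w_I)_{I\neq\emptyset}$ with entries in $[-3W,3W]$, form the hypergraph in which $x_{-j}$ is an edge if $\Phi(x^I)=w_I$ for all $I\ni j$. By (2), $\Phi$ takes one known value on all its cliques. Lemma 5 finds the lines containing a clique, and we record this value for those lines. The cost for $P$ is $\tilde O(\Delta^{2^k-1}M^{k-\eta/k})$.

Say that $P$ *covers* a tile $Q$ if all $2^k$ tiles obtained by mixing the groups of $P$ and $Q$ are live. Every point of a covered tile is a clique in one of these hypergraphs, so its value is recorded.

*Choosing pivots.* Put $\rho=\Delta^{-2^{-k}}$. While the uncovered live tiles make up more than a $\rho$ fraction of all tiles, process a uniformly random pivot.

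If a set of tiles has density at least $\rho$, then all mixtures of two independent random tiles lie in it with probability at least $\rho^{2^k}=1/\Delta$. This is the usual box inequality: apply Cauchy–Schwarz once in each coordinate. So each pivot newly covers, in expectation, at least a $1/\Delta$ fraction of all tiles. The expected number of pivots is therefore at most $\Delta$.

Finally, examine every point of the uncovered live tiles. The expected total time is
$$\tilde O\big(\Delta(M/\Delta)^k+\Delta^{2^k}M^{k-\eta/k}+\rho M^k\big)=\tilde O(\rho M^k).\qquad∎$$

## 4. Proof of Theorem 1

We partition the states into boxes. In most boxes a derivation branches only $O(k)$ times. At a suitable scale, these branchings can be evaluated by Lemma 6.

### 4.1 Cells and boxes

Put
$$\lambda=\lceil 3k^22^k/\eta\rceil,\quad q=8k+1,\quad M_0=\lceil n^{1/(3\lambda^q)}\rceil,\quad M_{t+1}=M_t^\lambda,\quad N=M_q=\Theta(n^{1/3}).$$
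In each tree we construct marked sets $U_q\subseteq\dots\subseteq U_0$, rooting unrooted trees arbitrarily for this purpose. Obtain $U_q$ from Lemma 4 with bound $N$, making sure to mark the location of $T_1^*$. To obtain $U_t$, apply the lemma with bound $M_t$ to each component left by $U_{t+1}$, taking $E$ to be its at most two nodes adjacent to $U_{t+1}$. Thus $U_t$ contains all neighbours of $U_{t+1}$. The components left by $U_t$ are the *$t$-components*.

A block is *$t$-marked* if it is empty or located in $U_t$. A *$t$-face* is a state with a $t$-marked coordinate. A *$t$-cell* is either

- a single $t$-marked block, or
- an *open* cell: all blocks located in a given $t$-component that contain exactly a given set of its holes.

The *exits* of an open cell are these holes and the empty block. A *$t$-box* is a product of $t$-cells, and it is *open* if all its cells are. We use four properties.

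**(P1)** A $t$-cell has $O(M_t)$ blocks. Each tree has $O(n/N)$ $q$-cells. Each $(t+1)$-cell is a union of $O(M_{t+1}/M_t)$ $t$-cells.

**(P2)** A sequence of steps starting in an open cell stays in its component until it reaches an exit of that cell.

**(P3)** On a $t$-box, $f$ varies by at most $kM_t$. Indeed, all blocks of an open cell have the same restriction to the labels of its holes, because there are at most two holes. So a solution of one state becomes a solution of any other after deleting the labels in the box's components.

**(P4)** Give a marked block a *key* equal to its number of labels. Give an open cell a key equal to $1/2$ plus the number of labels in its holes. A step either stays in its cell or decreases the key.

### 4.2 The outer loop

An open $q$-box is *clean* if no label lies in two of its $k$ components, and *dirty* otherwise. Process the $q$-boxes by increasing sum of keys. In each box we compute $f$ at least on all $(q-1)$-faces. By (1), this determines the optimum.

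If a box is not open, evaluate all its states by the recurrence, in increasing total size. Every state needed is a $(q-1)$-face in the same or an earlier box. These boxes contain $O(n^k/N)$ states in total.

Treat dirty boxes in the same way. Every state needed is a $q$-face or lies in a dirty box. A shared label determines two of the components, so there are $O(n(n/N)^{k-2})$ dirty boxes. They contain $O(n^{k-1}N^2)$ states. Both cases together cost $\tilde O(n^{k-1/3})$.

It remains to process a clean box in expected time $\tilde O(N^k/M_0)$.

### 4.3 The algorithm for a clean box

Let $\mathcal R_i$ consist of the exits of the box's $i$th cell and all blocks located in its component whose holes are among those of the cell. Put $\mathcal R=\prod_i\mathcal R_i$. The $q$-faces of $\mathcal R$ lie in earlier boxes, so their values are known. From now on we use only blocks in the sets $\mathcal R_i$.

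We make a separate run for each $t\in\{0,2,\dots,8k-2\}$. Write $(m,\Delta,M)=(M_t,M_{t+1},M_{t+2})$. During the run, the unqualified words *marked*, *face*, *cell* and *box* refer to scale $t+2$.

We keep a table $F\le f$ on the $O(N^k/M)$ faces of $\mathcal R$. Initially it equals $f$ on $q$-faces and is zero elsewhere.

A block $E$ is a *port* of a block $B$ if either $B$ is marked and $E=B$, or $B$ is unmarked and $E$ is an exit of its cell. For any state $A$, define
$$\hat F(A)=\max\{F(A_{-j},E):\ j\in[k],\ E\text{ a port of }A_j\}\le f(A).$$

**Rules.** The *neighbourhood* of a block $B$ consists of $B$ and all blocks located in a $t$-component containing or adjacent to the location of $B$. It has $O(m)$ members.

Let $\tau$ be an ordered rooted tree with between $2$ and $2k$ leaves and no unary nodes. A *$\tau$-scheme* for $B$ assigns to each internal node of $\tau$ a block in the neighbourhood of $B$, together with a division of that block indexed by the node's children. The root receives $B$. The block of every other internal node must be $\le$ the part that its parent gives it. The parts given to the leaves are the *outputs*.

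Each block has $O(m^{2k})$ schemes, which we enumerate and number. A *rule* consists of a shape $\tau$ and one scheme number for each tree, so there are $O(m^{2k^2})$ rules. A rule applies to $A$ if each $A_i$ has a $\tau$-scheme with the given number. It then produces an output state $\phi^a(A)$ for each leaf $a$ of $\tau$, and coordinate $i$ of this state depends only on $A_i$. Define
$$G(A)=\max_{\text{applicable rules}}\ \sum_a\hat F(\phi^a(A)).$$
Applying Lemma 3(a,b) along $\tau$ gives $G\le f$.

**Rounds.** A run has $2k$ rounds, each with three phases.

1. *Propagate.* Raise $F(A)$ to at least $F(A')$ whenever $A'\le A$ and some coordinate is marked in both.
2. *Smooth.* In every $(t+1)$-box consisting of faces, raise each entry to at least the largest entry minus $k\Delta$.
3. *Apply rules.* Let $G$ be defined by the table as it stands after smoothing.
   - For each face $A$, raise $F(A)$ to at least $G(A)$.
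   - Consider each open box $\prod_i c_i$, each $j$, and each marked block $Z$ located next to the component of $c_j$. For every $A_{-j}\in\prod_{i\ne j}c_i$, raise $F(A_{-j},Z)$ to at least
$$\max\{G(A):A_j\in c_j,\ A_j\le Z\}.\tag{3}$$

By monotonicity and (P3), every phase preserves $F\le f$. For each $(q-1)$-face $A$ of the clean box, we return the largest final value of $\hat F(A)$ over all runs.

### 4.4 Correctness

**Lemma 7.** The returned value is $f(A)$.

*Proof.* Assume $f(A)>0$. Take a derivation of $A$ and stop each branch at its first $q$-face. All the resulting states lie in $\mathcal R$. Atomic states of $\mathcal R$ are $q$-faces, because the box is clean. So every leaf is a $q$-face of positive value.

For a leaf $B$, pick a label in $S(B)$. It occurs in at least two trees but in at most one of the components of the clean box. Hence some coordinate of $B$ contains a hole of its $q$-component. There are at most $2k$ such holes, and different leaves cannot share one. So there are **at most $2k$ leaves** and at most $2k-1$ branching nodes.

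Partition the nodes into *chains*. A chain starts at the root or at a child of a branching node, and ends at the first branching node or leaf. There are at most $4k-1$ chains, and $f$ is constant on each.

For each chain there is at most one even $t$ for which it contains a $t$-face but no $(t+2)$-face. There are $4k$ runs. We can therefore fix a run in which every chain either contains a face, in which case we call it *cut*, or contains no $t$-face at all. The chains containing the root or a leaf are cut.

Group the branching nodes into *pieces*, connected through uncut chains. Along an uncut chain, each coordinate stays in one $t$-component. So in each coordinate, all branching blocks of a piece lie in the neighbourhood of its top block. The piece is thus an application of a rule to its top state. Its outputs are the first states of the cut chains immediately below it.

We claim that, after propagation in round $r+1$, we have $\hat F(B)=f(B)$ for the first state $B$ of every cut chain with at most $r$ pieces below it. We use induction on $r$.

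Let $B'$ be the last state of the chain. If $B'$ is a leaf, then $F(B')$ is exact from the start. Otherwise $B'$ tops a piece, and by induction $G(B')=f(B')$ in round $r$.

Choose a coordinate $j$ that is marked somewhere on the chain, preferring one that is marked in $B'$. Let $Z^+$ and $Z^-$ be the first and last marked blocks of the chain in this coordinate. Before round $r+1$ we have
$$F(B'_{-j},Z^-)\ge f(B').$$
If $B'$ is a face, this follows from initialization or the first part of phase 3. Otherwise it follows from (3), since $Z^-\ge B'_j$ and $Z^-$ is located next to the component of $B'_j$.

Propagation now gives $F(B_{-j},Z^+)\ge f(B')=f(B)$. By (P2), $Z^+$ is a port of $B_j$, which proves the claim. Apply it to the root chain, which has at most $2k-1$ pieces below it. ∎

### 4.5 Running time

For propagation, visit the faces by increasing total size. For each, inspect the $O(1)$ faces obtained by a step in one coordinate, possibly followed by a jump to a port in that coordinate. By (P2), these moves connect all the required pairs. So phases 1 and 2 cost $\tilde O(N^k/M)$. The first part of phase 3 costs $\tilde O(m^{2k^2}N^k/M)$.

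To evaluate (3), fix the box, $j$, $Z$ and a rule. In coordinate $i$, every output is located in the component of $c_i$ or is an exit of $c_i$. So all its ports are exits of $c_i$. For each leaf $a$ of $\tau$, fix also a coordinate $j_a$ and an exit $E_a$ of $c_{j_a}$. There are $O(1)$ such choices. We must maximize
$$g(A)=\sum_aF\big(\phi^a(A)_{-j_a},E_a\big)$$
over $A_j$, subject to three conditions: the rule applies, each $E_a$ is a port of $\phi^a(A)_{j_a}$, and $A_j\le Z$. These conditions constrain the coordinates separately, so they define a product $\prod_iV_i$ with $V_i\subseteq c_i$. Summand $a$ of $g$ ignores coordinate $j_a$.

Group the blocks of $V_i$ by their own $(t+1)$-cell and the $(t+1)$-cells of their outputs. For a block in an open $(t+1)$-cell, each output is located in the same $(t+1)$-component or is an exit of that cell. So each $(t+1)$-cell splits into $O(1)$ groups, giving $O(M/\Delta)$ groups of size $O(\Delta)$. After smoothing, $g$ varies by at most $2k^2\Delta$ on each tile. Since $M=\Delta^\lambda$, Lemma 6 applies.

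There are $O((N/M)^k)$ open boxes in $\mathcal R$, and $\Delta^{2^{-k}}\ge m^{3k^2}$. A run therefore has expected cost
$$\tilde O\big(m^{2k^2}N^k\Delta^{-2^{-k}}\big)\le\tilde O(N^k/M_0).$$
Summing over the $O((n/N)^k)$ clean boxes gives $\tilde O(n^k/M_0)$.

To recover a supertree, follow a derivation from a maximizer of (1). Whenever values in a clean box are needed, tabulate its region $\mathcal R$ from the $q$-faces by the recurrence. This costs $\tilde O(nN^k)\le\tilde O(n^{k-1})$ in total.

Finally, amplify each call to Fact H to error probability $n^{-2k}$, and stop the algorithm after a large constant multiple of its expected time bound. Theorem 1 follows with $\varepsilon_k=1/(4\lambda^q)$. ∎

## 5. Proof of Theorem 2

The input is now rooted and the problem is MCSP. We identify blocks with their label sets, so $\le$ is inclusion. Write $L(v)$ for the set of labels below a node $v$. Put $N=\lceil\sqrt n\,\rceil$ and $b=\lfloor N^{2\delta_k}\rfloor\le N$.

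### 5.1 An adaptive partition

We avoid dirty boxes by adapting the partition of Overmars and Yap [14]. In this section a *cell* is either a single marked block (including the empty one) or the set of all blocks located in one component.

Suppose cells $c_1,\dots,c_{i-1}$ have been chosen. Apply Lemma 4 to $T_i$ with bound $N$, marking every leaf whose label lies in the component of one of these cells. This gives $O(N)$ choices for $c_i$. The resulting $O(N^k)$ boxes $\prod_i c_i$ partition the states. Constructing them takes $O(nN^{k-1})$ time.

Order the cells of each partition by key, using the lower hole for the key of a component. Process the boxes lexicographically. If $A'\le A$ lie in different boxes, their first differing cells belong to the same partition, so the box of $A'$ comes first. For each box we build a structure that returns $f(A)$ in $\tilde O(1)$ time.

A box with a marked coordinate has $O(N^{k-1})$ states, which we tabulate by the recurrence. We will process every other box in $\tilde O(N^k/b)$ time. The total is then $\tilde O(N^{2k}/b)=\tilde O(n^{k-\delta_k})$, and a derivation yields the supertree.

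### 5.2 Records

Fix such a box $\Omega=\prod_i c_i$. Let $H_i$ be the lower hole of its $i$th component, or $\emptyset$ if there is none. No label lies in two of the components. Hence
$$S(A)\subseteq H_1\cup\dots\cup H_k\qquad(A\in\Omega).\tag{4}$$
Put $\mathcal R=\prod_i(c_i\cup\{H_i,\emptyset\})$. The $O(N^{k-1})$ *boundary states* in $\mathcal R\setminus\Omega$ lie in earlier boxes.

A *record* is a state $A\in\mathcal R$ together with a value at most $f(A)$. We start with exact records for all boundary states. Let $F(A)$ be the largest value of a record whose state is $\le A$. Then $F$ is monotone and $F\le f$.

Number the blocks of each tree by a preorder of their locations. The sub-blocks of any block then form $O(1)$ intervals. So range trees [15] evaluate $F$ in $\tilde O(1)$ time, after near-linear preprocessing of the records.

The *rank* of $A$ is the number of indices $i$ with $A_i\cap H_i\ne\emptyset$. We perform $k$ rounds, after the $\rho$th of which $F=f$ on all states of $\mathcal R$ of rank at most $\rho$. By (4), this holds initially for rank zero. New records take effect at the end of their round.

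In round $\rho$ it suffices to create an exact record for each critical state of $\Omega$ of rank $\rho$. Indeed, each $A\in\Omega$ lies above a critical state $A'$ of the same value and no greater rank. If $A'\notin\Omega$, enlarge each nonempty coordinate $A'_i\subseteq H_i$ to $H_i$. This gives a boundary state between $A'$ and $A$, so $F(A)$ is already exact.

### 5.3 One round

If $H_i\ne\emptyset$, let $v_0$ be its root. The *spine* of $c_i$ is the sequence $v_1,v_2,\dots$ of ancestors of $v_0$ in the component, from bottom to top. Put
$$R_p=L(v_p)\setminus L(v_{p-1}),\qquad w_p=|R_p|\quad(p\ge1),\qquad w_0=N.$$
We call $w_p$ the *weight* of $v_p$. Note that $1\le w_p\le N$ and $\sum_{p\ge0}w_p\le2N$. At each $v_p$, number the children other than $v_{p-1}$.

A *job* consists of

- distinct indices $i,j$ with $H_i,H_j\neq\emptyset$;
- a tuple $A_{-i}\in\prod_{l\ne i}c_l$ with $A_j$ located on the spine of $c_j$;
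- a division $(B_{-i},C_{-i})$ of this tuple;
- disjoint sets $I,J\subseteq[D]$.

Let $\sigma$ be the weight of the location of $A_j$. There are $O(N^{k-1})$ jobs. The sum of $\sigma$ over all jobs is also $O(N^{k-1})$.

On the spine of $c_i$, let $P_p$ consist of $L(v_{p-1})$ and the labels below the children of $v_p$ numbered in $I$. Let $Q_p$ consist of the labels below those numbered in $J$. Define
$$\alpha(p)=F(B_{-i},P_p),\qquad\beta(p)=F(C_{-i},Q_p),\qquad\gamma=\alpha+\beta.$$
The function $\alpha$ is nondecreasing. By Lemma 3(b), the state $(A_{-i},P_p\cup Q_p)$ with value $\gamma(p)$ is a valid record.

Given a starting position $z\ge0$, call $p>z$ a *stop* if

- $p=z+1$, or
- $\alpha(p)>\alpha(p-1)$, or
- $\gamma(p)>\gamma(p')$ for all $z<p'<p$.

**A round creates, for each job and each $z$, the records of the first $\lfloor3k\sigma w_z/b\rfloor$ stops.** We sort the starting positions by weight in advance, so those with budget zero cost nothing. The budgets sum to $O(N^k/b)$.

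Each stop takes $\tilde O(1)$ time to find. Let $p$ be the current stop and $\gamma^*$ the largest value of $\gamma$ so far. The next stop is the first $p'>p$ with $\alpha(p')>\alpha(p)$ or $\beta(p')>\gamma^*-\alpha(p)$. Binary search finds it, provided we can maximize $\beta$ over an interval.

The sets $Q_p$ are disjoint. So index each record whose $i$th coordinate is a nonempty subset of some $Q_p$ by that $p$. The interval maximum is the larger of $F(C_{-i},\emptyset)$ and a range maximum over these records. One range tree for each pair $(i,J)$ suffices.

### 5.4 Every critical state is found

Let $A\in\Omega$ be critical of rank $\rho$, and suppose $F$ is exact on smaller ranks. Let $Y$ be a binary optimal solution of $A$, with label set $X$. By criticality, $X\neq\emptyset$.

**The shape of $Y$.** Whenever $X\cap H_l\ne\emptyset$, let $u_l$ be the lowest common ancestor of this set in $Y$. Since $H_l$ is a cluster of $T_l$, compatibility gives
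$$L(u_l)\cap L_l=X\cap H_l.\tag{5}$$
No $u_l$ is the root, since otherwise $A_l$ could be shrunk to $H_l$ without loss. By (4), every leaf lies below some $u_l$. So the highest of the nodes $u_l$ are the leaves of a full binary tree at the top of $Y$, and this tree has at most $k$ leaves.

Let $X_1,X_2$ be the label sets on the two sides of the root. Choose a shallowest node $u_i$ on the first side and a shallowest node $u_j$ on the second. Let their depths be $r$ and $s$, naming the sides so that $r\le s$. Then $2^{r-1}+2^{s-1}\le k$.

On the spine of $c_i$, the set $X$ meets at most $r$ of the sets $R_p$. To see this, note that $L(u_i)$ meets none of them, by (5). The rest of $X$ is a union of $r$ clusters of $Y$, all disjoint from $H_i$. Suppose one such cluster $K$ met both $R_p$ and $R_{p'}$, with $p<p'$. Then $K\cap L_i$ and $X\cap L(v_p)$ would be intersecting clusters of $Y|L_i$, neither containing the other. This is impossible.

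Let $p_1>\dots>p_d$ be the positions met, so $d\le r$, and put $p_{d+1}=0$. By criticality, $d\ge1$ and $A_i$ is located at $v_{p_1}$. Likewise, $A_j$ is located on its spine. Let $\sigma_i$ and $\sigma_j$ be the weights of these two locations.

The proof of Lemma 3(c) gives a division $(B,C)$ that partitions every coordinate of $A$, in which the two sides of $Y$ are solutions of $B$ and $C$. By Lemma 3(b), $f(B)=|X_1|$ and $f(C)=|X_2|$. Both states have rank less than $\rho$, because $B_j$ misses $H_j$ and $C_i$ misses $H_i$. Consider the job given by $i$, $j$ and this division, with $I,J$ chosen so that $(P_{p_1},Q_{p_1})=(B_i,C_i)$.

**Few stops precede $p_1$.** For $1\le h\le d$, put $\mu_h=\max(w_{p_1},\dots,w_{p_h})$ and start at $z=p_{h+1}$. Let $R=\bigcup_{p>z}R_p$ and $c=|X\cap R|\le k\mu_h$. Exactness on smaller ranks gives
$$\alpha(z+1)\ge f(B_{-i},L(v_z))\ge|X_1\setminus R|,\qquad\beta(z+1)\ge f(C_{-i},\emptyset)\ge|X_2\setminus R|.$$
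It also gives $\alpha(p_1)=|X_1|$ and $\gamma(p_1)=|X|$. For $p<p_1$, criticality gives $\gamma(p)<|X|$.

So $p_1$ is a stop. Between $z+1$ and $p_1$, the function $\alpha$ increases at most $c$ times, and so does the running maximum of $\gamma$. Thus $p_1$ is among the first $2c+1\le3k\mu_h$ stops. The exact record for $A$ is therefore created unless
$$w_{p_{h+1}}<\mu_h\,b/\sigma_j\qquad\text{for all }1\le h\le d.\tag{6}$$

**Some budget suffices.** Suppose the record is not created. Taking $h=d$ in (6) shows that $b/\sigma_j>1$, since $w_0=N\ge\mu_d$. So (6) gives $\mu_{h+1}\le\mu_hb/\sigma_j$ for $h<d$. Since $\mu_1=\sigma_i$ and $d\le r$, we obtain the first inequality below. The same argument on the spine of $c_j$ gives the second:
$$N<\sigma_i(b/\sigma_j)^r,\qquad N<\sigma_j(b/\sigma_i)^s.$$
Raise the first to the power $s$ and multiply by the second. This gives
$$N^{s+1}<b^{s(r+1)}\sigma_j^{1-rs}\le N^{2\delta_ks(r+1)}\le N^{s+1},$$
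a contradiction. So the algorithm is correct.

Finally, $(s-r)(s-1)\ge0$ gives $\frac{s+1}{2s(r+1)}\ge\frac1{r+s}$. Also $2^{(r+s)/2}\le2^{r-1}+2^{s-1}\le k$. Hence $\delta_k\ge1/(2\log_2k)$. ∎

## 6. Theorem 1 implies a speedup for Max-3-SAT

**Proposition 8.** Let $k\ge8$. Suppose rooted MASP with at most four children per node can be solved in $O(n^{k-\varepsilon})$ time. Then Max-3-SAT with $\nu$ variables and $m$ clauses can be solved in $2^{(1-\varepsilon/k)\nu}\,\mathrm{poly}(\nu,m)$ time.

*Proof.* We may use weighted labels. A label of weight $w$ is replaced, wherever it occurs, by one fixed binary tree on $w$ new labels.

Distribute the variables evenly among the $k$ trees. Split the trees into four groups of at least two trees each. Assign each clause to a group that owns none of its variables. Group $s$ has an *anchor* label $z_s$ and the following sets of labels, called *slots*. Here $a$ ranges over assignments to the variables of tree $i$.

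- For each tree $i$ outside $s$, a *link slot* holds all labels $(i,s,a)$.
- For each clause $c$ assigned to $s$, a *clause slot* holds all labels $(i,c,a)$ such that $a$ satisfies $c$.

Each tree $i$ of group $s$ begins with a caterpillar. It has $z_s$ at the bottom, followed by the slots of $s$ in a fixed order. Two trees of the group order every slot in opposite ways. Above the caterpillar is a path with one node for each assignment $a$. For each of the three other groups, this node has one further child subtree: that group's caterpillar restricted to the labels $(i,\cdot,a)$.

Clause labels have weight $1$ and link labels have weight $m+1$. Each anchor weighs one more than all non-anchor labels together. Thus $n=2^{\nu/k}\mathrm{poly}(m)$. Let $Z$ be the weight of the four anchors and one label from each link slot.

An assignment satisfying $e$ clauses gives an agreement supertree of weight $Z+e$. Take the anchors, the assignment's link labels, and one of its labels for each satisfied clause. Join the four restricted caterpillars at a common root.

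Conversely, let $Y$ be optimal. It contains all anchors. The opposite orders then allow at most one label per slot. Since its weight is at least $Z$, it fills every link slot.

Let $C_s$ be the smallest cluster of $Y$ containing the chosen labels of the caterpillar of $s$. For a tree $i$ of group $s$, this cluster contains no other label of $T_i$. So the link labels show that no $C_s$ contains another, and the four clusters are disjoint.

Take labels $y\in C_t$ and $y'\in C_u$ of such a tree $i$, where $s,t,u$ are distinct. By construction, $T_i$ does not display the triplet $yy'|z_s$. As this holds for all distinct $s,t,u$, no triple of the four clusters is resolved in $Y$. Hence $z_s,y,y'$ are unresolved in $T_i$, so $y$ and $y'$ hang from the same path node.

Thus all chosen labels $(i,\cdot,a)$ with the same $i$ use the same $a$. These partial assignments together satisfy every clause whose slot is filled. So the optimum is $Z$ plus the Max-3-SAT optimum. ∎
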